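\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ab}{\bar\alpha}
\newcommand{\Reg}{\mathrm{Reg}_n}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}

\title{Sharp rates for Empirical Bayes prediction under check loss\\ at every variance ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the minimax rate for tuning linear shrinkage predictors under check loss in the heteroscedastic Gaussian sequence model. Mukherjee, Brown and Rusmevichientong showed that the oracle loss can be matched asymptotically when the ratio $\rho$ of past to future variance is below $1/(4e)$ and the means are bounded on average. We allow every $\rho$ and every mean vector. For $\rho\le1$ the risk has an exactly unbiased estimate, and the minimax regret is of order $n^{-1/2}$. For $\rho>1$ no unbiased estimate of the risk curve exists, and the minimax regret is of order $n^{-1/(2\rho)}(\log n)^{-2+1/(4\rho)}$. The same rates are minimax for estimating the risk when the means are bounded on average. Upper and lower bounds agree up to constants. The regret bounds cover shrinkage towards the origin, the grand mean and a fitted location, and the procedure does not use $\rho$.
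\end{abstract}

\noindent\textit{Keywords:} Empirical Bayes prediction, check loss, unbiased risk estimate, oracle inequality, minimax regret, deconvolution.

\section{Introduction}

The Bayes predictor of a Gaussian observation under check loss is a quantile of the predictive distribution. With a normal prior it is a linear shrinkage rule, and its hyperparameters have to be chosen from the data. Under quadratic loss one can minimize Stein's unbiased risk estimate \citep{stein,xkb}. \citet{mbr}, cited below as MBR, carried this program over to check loss using an asymptotically unbiased estimate built from Hermite polynomials. They proved oracle optimality when each past variance is less than $1/(4e)$ times the future variance and the means are bounded on average. Their simulations led them to expect that some restriction on the ratio is necessary.

We show that both conditions can be dropped, and we determine what a large ratio costs. The problem changes character when the past and future variances are equal. Up to that point, risk estimation is a matter of adding the right amount of Gaussian smoothing to the loss. Beyond it, smoothing has to be removed, and the best possible rate is slower than $n^{-1/2}$.

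\subsection{Basic Setup}

Let $X_i\sim N(\theta_i,p_i)$ and $Y_i\sim N(\theta_i,f_i)$, $1\le i\le n$, be independent, with known variances and unknown $\theta\in\R^n$. We observe $X$ and predict $Y$. Predicting $Y_i$ by $q$ costs $b_i(Y_i-q)^++h_i(q-Y_i)^+=w_i\psi_{\beta_i}(q-Y_i)$, where
\[
w_i=b_i+h_i,\qquad \beta_i=b_i/w_i,\qquad \psi_\beta(u)=u^+-\beta u .
\]
Put $z_i=\Phi^{-1}(\beta_i)$. We call $(w_i,\beta_i,p_i,f_i)_{i\le n}$ the \emph{design}. Throughout, $Z$ is standard normal. For $v\ge0$ let $g_\beta(v,u)=\E\psi_\beta(u+\sqrt v Z)$, and write $g_i=g_{\beta_i}$. For $v>0$,
\[
g_\beta(v,u)=\sqrt v\,\phi(u/\sqrt v)+u\,\Phi(u/\sqrt v)-\beta u .
\]
This function is $1$-Lipschitz in $u$ and in $\sqrt v$. It is convex in $u$, with derivative $\Phi(u/\sqrt v)-\beta$ and minimum $\sqrt v\,\phi(\Phi^{-1}(\beta))$. We also use the identities
\begin{align}
\E g_\beta(v,u+sZ)&=g_\beta(v+s^2,u),\label{heat}\\
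g_\beta(v,u)&=(\tfrac12-\beta)u+\frac1\pi\int_0^\infty\frac{1-e^{-vt^2/2}\cos tu}{t^2}\,dt .\label{fourier}
\end{align}
The second follows from $|x|=\frac2\pi\int_0^\infty(1-\cos tx)t^{-2}dt$.

\emph{Classes of shrinkage estimators.} For $\eta\in\R$ and $\tau\in[0,\infty]$ put $\alpha_i=\tau/(\tau+p_i)$ and $\ab_i=1-\alpha_i$. The Bayes rule for the prior $N(\eta,\tau)$ is
\[
\hat q_i(\eta,\tau)=\alpha_iX_i+\ab_i\eta+z_i\sqrt{f_i+\alpha_ip_i}.
\]
Its loss and risk are
\[
L_n(\eta,\tau)=\frac1n\sum_iw_ig_i(f_i,\hat q_i-\theta_i),\qquad
R_n(\eta,\tau)=\E L_n(\eta,\tau)=\frac1n\sum_iw_ig_i(f_i+\alpha_i^2p_i,\mu_i),
\]
where $\mu_i=\ab_i(\eta-\theta_i)+z_i\sqrt{f_i+\alpha_ip_i}$. The three classes $\cS^0$, $\cS^G$ and $\cS$ of MBR let $(\eta,\tau)$ range over
\[
\Lambda=\{0\}\times[0,\infty],\qquad \Lambda=\{\bar X\}\times[0,\infty],\qquad \Lambda=\R\times[0,\infty],
\]
respectively. A \emph{selector} is a data-dependent point $(\hat\eta,\hat\tau)\in\Lambda$. Its regret is measured against an oracle who knows both $\theta$ and $X$:
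\[
\Reg=L_n(\hat\eta,\hat\tau)-\inf_\Lambda L_n .
\]

\subsection{Main Results}

\noindent\textbf{Assumptions.} Fix $\kappa\ge1$ and $\rho>0$.

\emph{A. Nondegenerate design.} For all $i$: $0\le w_i\le\kappa$, $|z_i|\le\kappa$, $p_i\ge1/\kappa$ and $f_i\le\kappa$.

\emph{B. Variance ratio.} For all $i$: $p_i\le\rho f_i$.

\smallskip
Assumption A collects the standing conditions of MBR. They need B with $\rho<1/(4e)$, and they also need $\|\theta\|:=n^{-1}\sum_i|\theta_i|$ to stay bounded. Below, $n\ge3$, and $c,C,C_0,\dots$ are positive constants that depend only on $(\rho,\kappa)$. Define
\[
\eps_n=\eps_n(\rho)=\begin{cases}n^{-1/2},&\rho\le1,\\[2pt] n^{-1/(2\rho)}(\log n)^{-2+1/(4\rho)},&\rho>1.\end{cases}
\]
Our risk estimate $\widehat R_n(\eta,\tau)$ is defined in \eqref{Rhat}. It depends only on $X$ and the design.

\begin{thm}[Uniform Estimation of the Risk]\label{t:risk}
Under A and B, the following hold for every $\theta\in\R^n$.
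\begin{enumerate}
\item[I.] If $\rho\le1$, then $\widehat R_n$ is unbiased and $\E\sup_{\eta,\tau}(\widehat R_n-R_n)^2\le C/n$.
\item[II.] If $\rho>1$, then
$\E\sup_{\tau}\big(\widehat R_n(0,\tau)-R_n(0,\tau)\big)^2\le C\eps_n^2\min\{1+\|\theta\|,\sqrt{\log n}\}^2$.
\end{enumerate}
\end{thm}

Theorem 1.1 of MBR gives $o((\log\log n)^{-8})$, with the supremum outside the expectation.

\begin{thm}[Concentration of the Loss]\label{t:loss}
Under A and B, $\E\sup_{\eta,\tau}(L_n-R_n)^2\le C/n$ for every $\theta\in\R^n$.
\end{thm}

The \emph{proposed selector} is any measurable point of $\Lambda$ at which $\widehat R_n\le\inf_\Lambda\widehat R_n+1/n$. One exists because $\widehat R_n$ is continuous and bounded below.

\begin{thm}[Oracle Inequality]\label{t:oracle}
Under A and B, the proposed selector for $\cS^0$ satisfies
\[
\sup_{\theta\in\R^n}\E\,\Reg\le C\eps_n .
\]
\end{thm}

In particular, its expected loss exceeds that of any other selector, such as marginal maximum likelihood or the method of moments, by at most $C\eps_n$. The next theorem shows that these rates cannot be improved, even with equal variances and with means that are bounded on average.

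\begin{thm}[Minimax Lower Bounds]\label{t:lower}
Let $\rho>0$ and take the design $w_i=p_i=1$, $f_i=1/\rho$, $z_i=(-1)^i(2+4/\rho)$, with $w_n$ replaced by $0$ if $n$ is odd. There are $c,M>0$, depending only on $\rho$, such that the following hold for all large $n$.
\begin{enumerate}
\item[I.] For every statistic $\widetilde R$ there is $\theta$ with $\|\theta\|\le M$ and $\Pb_\theta\{|\widetilde R-R_n(0,0)|\ge c\eps_n\}\ge c$.
\item[II.] For every selector in any of $\cS^0,\cS^G,\cS$ there is $\theta$ with $\|\theta\|\le M$ and $\Pb_\theta\{\Reg\ge c\eps_n\}\ge c$.
\end{enumerate}
\end{thm}

This design satisfies A and B when $\kappa\ge2+4/\rho$. For such $\kappa$, the minimax regret over designs and means is therefore of exact order $\eps_n$. Oracle optimality itself needs no bound on the ratio.

\begin{cor}\label{c:noratio}
Assume A and $p_i\le\kappa$, allow any $f_i\in[0,\kappa]$, and drop B. In each of the three classes there is a selector whose expected regret tends to $0$, uniformly in the design and in $\theta\in\R^n$.
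\end{cor}

\subsection{Construction of the Risk Estimates}\label{s:construct}

The residual $U_i=\hat q_i-X_i$ is $N(\mu_i,\sigma_i^2)$ with $\sigma_i=\ab_i\sqrt{p_i}$. The risk of coordinate $i$ involves smoothing with variance $f_i+\alpha_i^2p_i$, and the noise in $U_i$ already supplies $\sigma_i^2$ of it. The remainder is
\[
v_i=f_i+\alpha_i^2p_i-\sigma_i^2=f_i+(2\alpha_i-1)p_i .
\]
If $v_i\ge0$, then by \eqref{heat} the statistic $g_i(v_i,U_i)$ is unbiased for $g_i(f_i+\alpha_i^2p_i,\mu_i)$. We therefore start from
\[
\widehat R^{\,0}_n=\frac1n\sum_iw_ig_i(v_i^+,U_i),\qquad R_n^0=\E\widehat R^{\,0}_n .
\]

\begin{prop}\label{p:unbiased}
For fixed $(\eta,\tau)$, the risk $R_n(\eta,\tau)$ has an estimate that is unbiased for all $\theta$ if and only if $v_i\ge0$ whenever $w_i>0$. This holds for all $\tau$ if and only if $p_i\le f_i$ whenever $w_i>0$.
\end{prop}

\emph{The correction.} For $0\le d<1$ define
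\[
k_d(t)=\frac{e^{dt^2/2}-1}{\pi t^2},\qquad
J_d(m)=g_\beta(1,m)-g_\beta(1-d,m)=\int_0^\infty k_d(t)e^{-t^2/2}\cos tm\,dt .
\]
The last equality is \eqref{fourier}. Jensen's inequality and the integral give $0\le J_d(m)\le J_d(0)\le\phi(0)$. For $\tau<\infty$ put
\[
d_i=(-v_i)^+/\sigma_i^2,\qquad m_i=\mu_i/\sigma_i,\qquad W_i=U_i/\sigma_i\sim N(m_i,1).
\]
By scaling, the bias of $\widehat R^{\,0}_n$ is
\[
\mathcal J:=R_n^0-R_n=\frac1n\sum_iw_i\sigma_iJ_{d_i}(m_i)\in[0,S],\qquad S=\frac{\phi(0)}n\sum_iw_i\sqrt{p_i}.
\]
To estimate it, let
\[
T^2=\log n-\tfrac12\log\log n,\qquad T'=\sqrt{T^2+2},\qquad
\lambda_d=\frac1{1-e^{-1}}\int_0^\infty k_d(t)e^{-(t^2-T^2)^+/2}dt,
\]
and
\begin{equation}\label{K}
K_d(x)=\int_0^Tk_d(t)(\cos tx-\cos Tx)\,dt+\lambda_d(\cos Tx-\cos T'x).
\end{equation}
Let $\Pi$ be the projection of $\R$ onto $[0,S]$. Our estimate is
\begin{equation}\label{Rhat}
\widehat R_n=\widehat R^{\,0}_n-\Pi\widehat{\mathcal J},\qquad
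\widehat{\mathcal J}=\frac1n\sum_iw_i\sigma_iK_{d_i}(W_i).
\end{equation}
Since $K_0=J_0=0$, only coordinates with $v_i<0$ contribute to $\mathcal J$ and $\widehat{\mathcal J}$. Both are $0$ at $\tau=\infty$, and both vanish identically when $\rho\le1$.

\subsubsection{Bias and Size of the Coordinatewise Estimates}

The term $\int_0^Tk_d(t)\cos tx\,dt$ in \eqref{K} is the usual spectral cutoff estimate. The two extra frequencies $T$ and $T'$ are weighted so that $K_d(0)=0$ and the bias at $m=0$ is zero. This gains a factor $T$ for bounded arguments, in the bias and in the standard deviation, and it is what produces the sharp power of $\log n$. For $\rho>1$ put
\[
d^*=1-1/\rho,\qquad A(\delta)=T^{-3}e^{\delta T^2/2},\qquad \omega(x)=\min\{1,(1+|x|)/T\}.
\]

\begin{prop}\label{p:kernel}
Let $\rho>1$, $d^*/2\le\delta\le d^*$ and $0\le d\le\delta$. For all real $m$ and $x$:
\begin{enumerate}
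\item[I.] $|\E K_d(m+Z)-J_d(m)|\le Ce^{-T^2/2}A(\delta)\,\omega(m)$.
\item[II.] $|\partial_d^l\partial_x^jK_d(x)|\le CT^{2l+j}A(\delta)\,\omega(x)$ for $l\in\{0,1\}$ and $j\in\{0,1,2\}$.
\end{enumerate}
\end{prop}

\subsection{Background and Previous Work}

The model, the three classes and the loss oracle are those of MBR, which is the closest earlier work. We know of no later paper that relaxes their ratio condition or gives the optimal rate for their problem. Their expansion was inspired by the estimator of the $\ell_1$ norm in \citet{cailow}.

Unbiased estimation of a function of a normal mean by inverting the heat equation is classical \citep{kolmogorov,stefanski}, and Proposition~\ref{p:unbiased} is an instance of it. Spectral cutoff estimates come from deconvolution \citep{sc,fan}. They were applied to linear functionals by \citet{bc} and \citet{pensky}, and to functions of a Gaussian mean by \citet{zl}. Perturbing a smooth prior by a rapid oscillation, as in Section~\ref{s:big}, is the standard route to lower bounds in that literature; see also \citet{kim}. Exponents given by a ratio of variances are familiar there, most recently in the work of \citet{ks} on Gaussian-smoothed priors. The exponent $1/(2\rho)$ is what the same balance of bias and variance suggests for a fixed rule.

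\citet{assure} tune threshold rules for compound selection by optimizing a spectral cutoff estimate of welfare. They obtain nearly parametric regret that is optimal up to logarithmic factors. Their functional is smoothed with exactly the noise variance, so it corresponds to our boundary case $v_i=0$. \citet{xie} shows that posterior quantiles of $\theta_i$ under a nonparametric prior can be estimated only at logarithmic rates; that problem corresponds to $f_i=0$.

What is new here is the threshold $\rho=1$ for check loss prediction, the corrected kernel \eqref{K} with the exact rate it yields, oracle inequalities that are uniform over $\theta\in\R^n$, and the proof that choosing the hyperparameters is as hard as estimating the risk.

\subsection{Further Results}

\begin{thm}[Data-Driven Location]\label{t:S}
Under A and B, the proposed selector for $\cS$ satisfies $\sup_{\theta\in\R^n}\E\,\Reg\le C\eps_n$.
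\end{thm}

MBR confine $\eta$ to an interval between two sample quantiles. Here both the selector and the oracle may use any $\eta\in\R$, so the benchmark is at least as demanding as theirs.

\begin{thm}[Grand Mean]\label{t:G}
Under A and B, the proposed selector for $\cS^G$ satisfies $\sup_{\theta\in\R^n}\E\,\Reg\le C\eps_n$.
\end{thm}

Both bounds are sharp by Theorem~\ref{t:lower}.

\subsection{Organization of the Paper}

Section~\ref{s:upper} proves Proposition~\ref{p:kernel} and Theorems~\ref{t:risk}--\ref{t:oracle}. Section~\ref{s:lower} proves the lower bounds. Sections~\ref{s:S} and~\ref{s:G} treat $\cS$ and $\cS^G$. The Appendix contains a maximal inequality and the proofs of Proposition~\ref{p:unbiased} and Corollary~\ref{c:noratio}.

\section{Proof of Theorems \ref{t:risk}--\ref{t:oracle} and Explanation of the Method}\label{s:upper}

\subsection{Proof of Theorem \ref{t:loss} and of Theorem \ref{t:risk}.I}

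Apply Lemma~\ref{l:vc} of the Appendix twice: with $\xi_i=(X_i,-Y_i,0)$, and with $\xi_i=(X_i,-X_i,Z_i)$ for independent standard normal $Z_i$. The conditional expectations of the two resulting averages, given $X$, are $L_n$ and $\widehat R^{\,0}_n$. By Jensen's inequality,
\begin{equation}\label{Xi0}
\Xi_0:=\sup_{\eta,\tau}|L_n-R_n|+\sup_{\eta,\tau}|\widehat R^{\,0}_n-R^0_n|\quad\text{satisfies}\quad \E\Xi_0^2\le C/n .
\end{equation}
This proves Theorem~\ref{t:loss}. If $\rho\le1$, then $\widehat R_n=\widehat R^{\,0}_n$ and $R_n=R_n^0$, which proves Theorem~\ref{t:risk}.I. \qed

\subsection{Proof of Proposition \ref{p:kernel}}

Note that $T\ge1$, $T'\le2T$ and $T(T'-T)\le1$. We first show that, for $l=0,1$,
\begin{equation}\label{laplace}
\int_0^\infty\partial_d^lk_d(t)\,e^{-(t^2-T^2)^+/2}\,(1+T|t-T|)\,dt\le CT^{2l}A(\delta).
\end{equation}
Since $k_d(t)=\frac1{2\pi}\int_0^de^{st^2/2}ds$, we have $0\le\partial_d^lk_d(t)\le\min\{1,t^{2l-2}\}e^{\delta t^2/2}$. The range $t\le T/2$ contributes at most $CT^3e^{\delta T^2/8}$, which is at most $CA(\delta)$ because $\delta\ge d^*/2$. For $t\ge T/2$ we use $t^{2l-2}\le4T^{2l-2}$ and
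\[
\delta t^2/2-(t^2-T^2)^+/2\le\delta T^2/2-cT|t-T|,\qquad c=\min\{d^*/4,1/\rho\}.
\]
Integration then gives \eqref{laplace}. In particular $|\partial_d^l\lambda_d|\le CT^{2l}A(\delta)$.

Next, for $0\le t\le2T$ and $j\le2$,
\begin{equation}\label{cos}
|\partial_x^j(\cos tx-\cos Tx)|\le|t^j-T^j|+T^j\min\{2,|t-T||x|\}\le CT^j(1+T|t-T|)\,\omega(x).
\end{equation}
When $j=0$ this holds for all $t\ge0$. Part II follows from \eqref{K}, \eqref{laplace} and \eqref{cos}.

For Part I, use $\E\cos t(m+Z)=e^{-t^2/2}\cos tm$. The definition of $\lambda_d$ says that
\[
e^{-T^2/2}\Big(\lambda_d-\int_0^Tk_d(t)\,dt\Big)=\int_T^\infty k_d(t)e^{-t^2/2}dt+\lambda_de^{-T'^2/2}.
\]
Hence
\[
J_d(m)-\E K_d(m+Z)=\int_T^\infty k_d(t)e^{-t^2/2}(\cos tm-\cos Tm)\,dt+\lambda_de^{-T'^2/2}(\cos T'm-\cos Tm).
\]
Now apply \eqref{laplace} and \eqref{cos} again. \qed

\subsection{Proof of Theorem \ref{t:risk}.II}

Let $\rho>1$. Since $e^{-T^2}=\sqrt{\log n}/n\asymp T/n$,
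\begin{equation}\label{balance}
\frac{e^{-T^2/2}A(d^*)}T=T^{-4}e^{-T^2/(2\rho)}\asymp\eps_n,\qquad \frac{A(d^*)}{\sqrt{nT}}\asymp\eps_n .
\end{equation}
Put $\bar w=n^{-1}\sum_iw_i$ and $\bar\tau=\rho\kappa\ge\max_ip_i$, and define
\[
D(\eta)=\frac1n\sum_iw_i|\eta-\theta_i|,\qquad D_T(\eta)=\frac1n\sum_iw_i\min\{T,1+|\eta-\theta_i|\}.
\]
Then $\bar w\le D_T\le\bar w+D$. Write $\mathrm{err}=|\Pi\widehat{\mathcal J}-\mathcal J|$, so that
\begin{equation}\label{err}
|\widehat R_n-R_n|\le\Xi_0+\mathrm{err},\qquad \mathrm{err}\le\min\{S,|\widehat{\mathcal J}-\mathcal J|\}.
\end{equation}

\begin{lem}\label{l:weighted}
For each nonrandom $\eta_0$ there is a random variable $\Xi(\eta_0)\ge0$ with $\E\Xi(\eta_0)^2\le C\eps_n^2D_T(\eta_0)$ such that, simultaneously for all $(\eta,\tau)$,
\[
\mathrm{err}(\eta,\tau)\le\Xi(\eta_0)\,(1+T|\eta-\eta_0|)\,e^{-c\tau T^2}+C\eps_nD_T(\eta).
\]
Moreover, $\mathrm{err}=0$ for $\tau\ge\bar\tau$.
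\end{lem}

\begin{proof}
Direct calculation gives
\[
d_i=\Big(1-\frac{f_i}{p_i}\Big(1+\frac\tau{p_i}\Big)^2-\frac{\tau^2}{p_i^2}\Big)^+,\qquad
W_i=\frac{\eta-X_i}{\sqrt{p_i}}+\gamma_i,\qquad
\gamma_i=z_i\Big(1+\frac\tau{p_i}\Big)\sqrt{\frac{f_i}{p_i}+\alpha_i}.
\]
Thus $d_i=0$ for $\tau\ge\bar\tau$, which proves the last claim. On $[0,\bar\tau+1]$ the functions $\sigma_i,d_i,\gamma_i$ of $\tau$ are bounded and Lipschitz, with constants $C$. For a small $c_1>0$ they satisfy
\[
d_i(\tau)\le d^*-c_1\tau\quad\text{and}\quad d^*-c_1\tau\ge d^*/2
\]
on that interval. Also, since $\omega^2\le\omega$,
\begin{equation}\label{omega}
\omega(m_i)+\E\,\omega(W_i)^2\le CT^{-1}\min\{T,1+|\eta-\theta_i|\}.
\end{equation}
Proposition~\ref{p:kernel}.I, \eqref{balance} and \eqref{omega} give $|\E\widehat{\mathcal J}-\mathcal J|\le C\eps_nD_T(\eta)$.

It remains to bound $N=\widehat{\mathcal J}-\E\widehat{\mathcal J}$. A derivative in $\eta$ falls on the argument of $K$. A derivative in $\tau$ falls on $\sigma_i$, on the argument, or on $d_i$. So Proposition~\ref{p:kernel}.II with $\delta=d^*-c_1\tau$ gives, for $j,l\in\{0,1\}$ and almost every $\tau\le\bar\tau+1$,
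\[
\big|\partial_\eta^j\partial_\tau^l\{\sigma_iK_{d_i}(W_i)\}\big|\le CT^{j+2l}A(d^*)e^{-c_1\tau T^2/2}\,\omega(W_i).
\]
By independence, \eqref{balance} and \eqref{omega},
\begin{equation}\label{var}
\E(\partial_\eta^j\partial_\tau^lN)^2\le CT^{2j+4l}\eps_n^2e^{-c_1\tau T^2}D_T(\eta).
\end{equation}

Cover $\R\times[0,\bar\tau]$ by the cells
\[
Q_{k,s}=\Big[\eta_0+\frac kT,\ \eta_0+\frac{k+1}T\Big]\times\Big[\frac s{T^2},\frac{s+1}{T^2}\Big],\qquad k,s\in\mathbb Z,\quad 0\le s\le\bar\tau T^2 .
\]
An absolutely continuous function $u$ on an interval $I$ satisfies $\sup_Iu^2\le2|I|^{-1}\int_I(u^2+|I|^2u'^2)$. Using this in each variable,
\[
\sup_{Q_{k,s}}N^2\le\frac4{|Q_{k,s}|}\int_{Q_{k,s}}\sum_{j,l\in\{0,1\}}T^{-2j-4l}(\partial_\eta^j\partial_\tau^lN)^2 .
\]
Furthermore,
\[
D_T(\eta)\le D_T(\eta_0)+\bar w\min\{T,|\eta-\eta_0|\}\le D_T(\eta_0)\big(1+\sqrt{T|\eta-\eta_0|}\big).
\]
Hence \eqref{var} yields $\E\sup_{Q_{k,s}}N^2\le C\eps_n^2D_T(\eta_0)(1+|k|)^{1/2}e^{-c_1s}$. Define
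\[
\Xi(\eta_0)=\sup_{\eta\in\R,\ \tau\le\bar\tau}\frac{e^{c_1\tau T^2/4}\,|N(\eta,\tau)|}{1+T|\eta-\eta_0|}.
\]
Summing over the cells,
\[
\E\Xi(\eta_0)^2\le C\eps_n^2D_T(\eta_0)\sum_{k,s}(1+|k|)^{-3/2}e^{-c_1s/2}\le C\eps_n^2D_T(\eta_0).\qedhere
\]
\end{proof}

Theorem~\ref{t:risk}.II follows from \eqref{Xi0}, \eqref{err} and the lemma with $\eta=\eta_0=0$, because $D_T(0)\le\kappa\min\{1+\|\theta\|,\sqrt{\log n}\}$ and $n^{-1/2}\le C\eps_n$. \qed

\subsection{Proof of Theorem \ref{t:oracle}}

Lemma~\ref{l:weighted} is weak when the means are far from $\eta$. In that case, however, every rule that needs the correction has a large risk and is not a contender. The next lemma makes this precise for all three classes. Regard $R_n$ as a nonrandom function of $(\eta,\tau)$, even when it is evaluated at $\eta=\bar X$, and put $\cE=R_n-\inf_\Lambda R_n$.

\begin{lem}\label{l:reduce}
There is $C_0$ with the following property. Let $\cH=\{(\eta,\tau)\in\Lambda:\tau\le\bar\tau,\ D(\eta)\le C_0\bar w\}$. Suppose that $\Gamma\ge0$ is a random variable with $\E\Gamma\le C\eps_n$ and
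\begin{equation}\label{key}
\mathrm{err}\le\cE/2+\Gamma\quad\text{on }\cH .
\end{equation}
Then the proposed selector has $\E\,\Reg\le C\eps_n$.
\end{lem}

\begin{proof}
We have $\psi_{\beta_i}(u)\ge c|u|$, and $\ab_i\ge c$ when $\tau\le\bar\tau$. By Jensen's inequality,
\begin{equation}\label{coercive}
cD(\eta)-C\bar w\le R_n(\eta,\tau)\le D(\eta)+C\bar w\qquad(\tau\le\bar\tau).
\end{equation}
The choice $\tau=\infty$ shows that $\inf_\Lambda R_n\le C\bar w$, and also $\mathrm{err}\le S\le C\bar w$. So for large $C_0$ we have $\mathrm{err}\le\cE/2$ whenever $\tau\le\bar\tau$ and $D(\eta)>C_0\bar w$. For $\tau>\bar\tau$, $\mathrm{err}=0$. Thus \eqref{key} holds on all of $\Lambda$.

Let $\hat y$ be the selected point and let $y\in\Lambda$. From $\widehat R_n(\hat y)\le\widehat R_n(y)+1/n$ and \eqref{err},
\[
\cE(\hat y)\le\cE(y)+\tfrac12\cE(y)+\tfrac12\cE(\hat y)+2\Gamma+2\Xi_0+1/n .
\]
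Taking the infimum over $y$ gives $\cE(\hat y)\le4\Gamma+4\Xi_0+2/n$. Finally $\Reg\le\cE(\hat y)+2\Xi_0$, and \eqref{Xi0} completes the proof.
\end{proof}

If $\rho\le1$, then $\mathrm{err}\equiv0$ and we take $\Gamma=0$. This proves Theorems~\ref{t:oracle}, \ref{t:S} and~\ref{t:G} in that case.

Let $\rho>1$ and consider $\cS^0$. If $D(0)>C_0\bar w$, then $\cH$ is empty. Otherwise $D_T(0)\le C$, and Lemma~\ref{l:weighted} gives \eqref{key} with $\Gamma=\Xi(0)+C\eps_n$. \qed

\section{Proof of Theorem \ref{t:lower}}\label{s:lower}

The risk estimate is least accurate at $\tau=0$. To turn this into regret, we construct means for which $\tau=0$ is nearly tied with a distant value of $\tau$.

We take $n$ even. For odd $n$, set $\theta_n=0$ and use the same construction on the other coordinates. This multiplies the losses by $(n-1)/n$ and does not affect the bounds on $\bar X$ below. Write
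\[
f=1/\rho,\qquad z=2+4f,\qquad \beta=\Phi(z),\qquad g=g_\beta .
\]
We use $\alpha=\tau/(1+\tau)\in[0,1]$ in place of $\tau$, and consider means $\theta_i=-(-1)^ia_i$. Since $g_{1-\beta}(v,-u)=g_\beta(v,u)$, coordinate $i$ has risk $r(\alpha,a_i+(-1)^i\eta)$, where
\[
r(\alpha,a)=g\big(f+\alpha^2,\ \ab a+z\sqrt{f+\alpha}\big).
\]

\subsection{A Risk Curve with Two Minima}

\begin{lem}\label{l:basins}
There are $0<\underline a<\overline a$, $\alpha_1\in(0,1)$ and $c_0>0$ such that:
\begin{enumerate}
\item[(i)] $r(\alpha,a)\ge r(0,a)+c_0\alpha$ for $0\le\alpha\le\alpha_1$ and $a\in[\underline a,\overline a]$;
\item[(ii)] $\Delta(a):=r(0,a)-\min_{\alpha\ge\alpha_1}r(\alpha,a)$ satisfies $\Delta(\underline a)<0<\Delta(\overline a)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $a^\dagger=z/(2\sqrt f)$. For $0<a<a^\dagger$,
\begin{equation}\label{slope}
\partial_\alpha r(0,a)=\{\Phi(z+a/\sqrt f)-\beta\}(a^\dagger-a)>0 .
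\end{equation}
Mills' inequality gives $(1-\beta)z>\phi(z)z^2/(1+z^2)$. Our choice of $z$ gives
\[
\frac{z^2}{1+z^2}\ge1-\frac1{4(1+2f)^2}\ge\sqrt{1-\frac1{(1+2f)^2}}=\frac{\sqrt{f(f+1)}}{f+1/2}.
\]
Since $g(v,u)\ge(1-\beta)u$, it follows that
\[
r(0,a^\dagger)\ge(1-\beta)z\,\frac{f+1/2}{\sqrt f}>\sqrt{f+1}\,\phi(z)=r(1,a^\dagger).
\]
Choose $\overline a<a^\dagger$ so close to $a^\dagger$ that $r(0,\overline a)>r(1,\overline a)$.

At $a=0$ we have $r(\alpha,0)\ge\sqrt{f+\alpha^2}\,\phi(z)\ge r(0,0)+c\alpha^2$ and $\partial_\alpha r(0,0)=0$. Hence $\partial_\alpha^2r(0,0)>0$, and $r$ is convex in $\alpha$ on some rectangle $[0,\alpha']\times[0,a']$. For small $\underline a>0$ we then have $r(\alpha,\underline a)>r(0,\underline a)$ for all $\alpha\in(0,1]$. This follows from convexity and \eqref{slope} when $\alpha\le\alpha'$, and from continuity when $\alpha\ge\alpha'$.

Now (i) follows from \eqref{slope} by compactness, and (ii) from the choice of $\underline a$ and $\overline a$.
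\end{proof}

The alternating signs let us treat the three classes together. Suppose that $\bar R(\eta,\alpha)$ is nonrandom, and is even, convex and $1$-Lipschitz in $\eta$. Put $\bar r=\bar R(0,\cdot)$ and $\zeta=\sup_{\eta,\alpha}|L_n-\bar R|+|\bar X|$. Then $L_n(\eta,\alpha)\ge\bar r(\alpha)-\zeta$ for all $\eta$, and $\inf_\Lambda L_n\le\min\bar r+\zeta$ in each class. So every selector satisfies
\begin{equation}\label{sym}
\Reg\ge\bar r(\hat\alpha)-\min\bar r-2\zeta .
\end{equation}

\subsection{The Case $\rho>1$}\label{s:big}

\emph{Two priors.} Let $H_0\sim N(0,T^2)$, with characteristic function $\varphi_0(t)=e^{-T^2t^2/2}$. Let the law of $H_1$ have density $(1+\cos Tx)/(1+\varphi_0(T))$ with respect to that of $H_0$. Its characteristic function $\varphi_1$ satisfies
\begin{equation}\label{cf}
\varphi_1(t)-\varphi_0(t)=\frac{\varphi_0(t)\varphi_0(T)\{\cosh(T^3t)-1\}}{1+\varphi_0(T)}\ge0 .
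\end{equation}
Let $\nu=c_2/T$, where $c_2\le1/2$ is a small constant, and let $a\in[\underline a,\overline a]$; both are chosen below. Under $\Pb_j$, $j=0,1$, the $a_i$ are i.i.d. They equal $a$ with probability $1-\nu$, and are otherwise distributed as $H_j-z\sqrt f$.

The function $\bar R_j=\E_jL_n$ has the properties required for \eqref{sym}, and
\[
\bar r_j(\alpha)=(1-\nu)\,r(\alpha,a)+\nu\,\E\,r(\alpha,H_j-z\sqrt f).
\]
We have $\E_j|a_i|\le C$, $\E_ja_i^2\le CT$ and $\E_j\bar X=0$. Apply Lemma~\ref{l:vc} with $\xi_i=(X_i,-Y_i,0)$ and condition on $(\theta,X)$. This shows that the corresponding $\zeta_j$ satisfies
\begin{equation}\label{zeta}
\E_j\zeta_j\le C\sqrt{T/n}=o(\eps_n).
\end{equation}

\emph{The priors are hard to distinguish.} Let $\pi_j$ be the density of $H_j+Z$. Given $H_0+Z$, the variable $H_0$ is normal with variance $T^2/(T^2+1)$. Hence
\[
\big|\E[\cos TH_0\mid H_0+Z]\big|\le\exp\Big\{-\frac{T^4}{2(T^2+1)}\Big\}\le e^{-(T^2-1)/2},
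\]
and so $|\pi_1-\pi_0|\le Ce^{-T^2/2}\pi_0$. The $\chi^2$ divergence between the two laws of $X_i$ is therefore at most
\[
\nu\int\frac{(\pi_1-\pi_0)^2}{\pi_0}\le C\nu e^{-T^2}\le\frac{Cc_2}n .
\]
For small $c_2$, the two laws of $X$ are within $1/2$ in total variation. Every test between them then errs with probability at least $1/4$ under one of the two.

\emph{The risks differ at $\alpha=0$.} Put $\chi(\alpha)=z\sqrt{f+\alpha}-\ab z\sqrt f$, so that $\chi(0)=0$. By \eqref{fourier} and the symmetry of $H_j$,
\begin{equation}\label{diff}
\bar r_0(\alpha)-\bar r_1(\alpha)=\frac\nu\pi\int_0^\infty e^{-(f+\alpha^2)t^2/2}\,(\varphi_1-\varphi_0)(\ab t)\,\frac{\cos t\chi(\alpha)}{t^2}\,dt .
\end{equation}
Let $B_n$ be the value at $\alpha=0$; it does not depend on $a$. The integrand is then nonnegative. For large $n$, \eqref{cf} gives $\varphi_1-\varphi_0\ge\frac18e^{-T^2(t-T)^2/2}\ge c$ on $[T,T+1/T]$. By \eqref{balance},
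\[
B_n\ge c\,\nu\,T^{-3}e^{-fT^2/2}\ge c\,c_2\,\eps_n .
\]

In the other direction, $\cosh x-1\le x^2e^x$ for $x\ge0$, so $(\varphi_1-\varphi_0)(t)\le T^6t^2e^{-T^2(t-T)^2/2}$. For $\alpha<1$, change the variable in \eqref{diff} to $\ab t$ and evaluate a Gaussian integral:
\[
|\bar r_0(\alpha)-\bar r_1(\alpha)|\le T^6\int_\R e^{-(f+\alpha^2)t^2/2-T^2(t-T)^2/2}dt\le CT^5e^{-(f+\alpha^2)T^2/2}.
\]
At $\alpha=1$ the difference is zero. Thus
\begin{equation}\label{far}
B_n\to0,\qquad \sup_{\alpha\ge\alpha_1}|\bar r_0(\alpha)-\bar r_1(\alpha)|=o(B_n).
\end{equation}

\emph{Arranging a near tie.} The second term of $\bar r_0$ is Lipschitz in $\alpha$ with constant $C\nu T=Cc_2$. Fix $c_2$ small enough. By Lemma~\ref{l:basins}, $\bar r_0\ge\bar r_0(0)$ on $[0,\alpha_1]$ for every $a\in[\underline a,\overline a]$. Moreover, the continuous function $a\mapsto\bar r_0(0)-\min_{\alpha\ge\alpha_1}\bar r_0(\alpha)$ is below $-c$ at $\underline a$ and above $c$ at $\overline a$. For large $n$ we may choose $a$ so that it equals $B_n/2$. Using $\bar r_1(0)=\bar r_0(0)-B_n$ and \eqref{far}, we obtain
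\begin{equation}\label{gaps}
\bar r_0(\alpha)-\min\bar r_0\ge B_n/2\quad(\alpha<\alpha_1),\qquad
\bar r_1(\alpha)-\min\bar r_1\ge B_n/4\quad(\alpha\ge\alpha_1).
\end{equation}

\emph{Conclusion.} By \eqref{zeta} and Markov's inequality, the event $\Omega_j=\{\zeta_j\le B_n/16,\ \|\theta\|\le M\}$ has $\Pb_j$-probability at least $7/8$ for a suitable $M$ and large $n$. Given a selector, either $\Pb_0\{\hat\alpha<\alpha_1\}\ge1/4$ or $\Pb_1\{\hat\alpha\ge\alpha_1\}\ge1/4$. By \eqref{sym} and \eqref{gaps}, for one value of $j$,
\[
\Pb_j\{\Reg\ge B_n/8,\ \|\theta\|\le M\}\ge1/8 .
\]
Some fixed $\theta$ does at least as well as this average, which proves Part II.

For Part I, note that $R_n(0,0)=L_n(0,0)$ is within $B_n/16$ of $\bar r_j(0)$ on $\Omega_j$. Consider the test that chooses the $j$ for which $\bar r_j(0)$ is nearer to $\widetilde R$. When it errs and $\Omega_j$ holds, $|\widetilde R-R_n(0,0)|\ge B_n/4$. We conclude in the same way. \qed

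\subsection{The Case $\rho\le1$}

Choose $a_*\in(\underline a,\overline a)$ with $\Delta(a_*)=0$. Let $\theta^h_i=-(-1)^i(a_*+h)$, and let $\Pb_h$ be the law of $X$ under $\theta^h$. Let $\bar R_h$ be the expectation, \emph{under $\Pb_0$}, of the loss $L_n$ evaluated at $\theta^h$. It has the properties required for \eqref{sym}. Put
\[
s(\alpha)=\sqrt{f+\alpha^2},\qquad y(\alpha)=\frac{\ab a_*+z\sqrt{f+\alpha}}{s(\alpha)},\qquad u(\alpha)=\Phi(y(\alpha))-\beta .
\]
Then, uniformly in $\alpha$,
\begin{equation}\label{expand}
\bar r_h(\alpha)=g(s^2,sy+h)=\bar r_0(\alpha)+h\,u(\alpha)+O(h^2),\qquad \bar r_0(\alpha)=s\,g(1,y).
\end{equation}

Suppose that $\alpha\ge\alpha_1$ and $\bar r_0(\alpha)=\bar r_0(0)$. Such an $\alpha$ exists by the choice of $a_*$. Since $s(\alpha)>s(0)$ and $g>0$, we have $g(1,y(\alpha))<g(1,y(0))$. The function $g(1,\cdot)$ increases on $[z,\infty)$, and $y(0)>z$. Hence $y(\alpha)<y(0)$, that is, $u(\alpha)<u(0)$. By compactness there is $c'>0$ such that each $\alpha\ge\alpha_1$ satisfies either $\bar r_0(\alpha)\ge\bar r_0(0)+c'$ or $u(\alpha)\le u(0)-c'$.

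Let $h>0$ be small. By Lemma~\ref{l:basins}(i), \eqref{expand} and the Lipschitz continuity of $u$,
\[
\min_{\alpha\le\alpha_1}\bar r_h(\alpha)\ge\bar r_0(0)+hu(0)-Ch^2,\qquad
\min\bar r_h\le\bar r_0(0)+h(u(0)-c')+Ch^2 .
\]
By the dichotomy above,
\[
\min_{\alpha\ge\alpha_1}\bar r_{-h}(\alpha)\ge\bar r_0(0)-h(u(0)-c')-Ch^2,\qquad
\bar r_{-h}(0)\le\bar r_0(0)-hu(0)+Ch^2 .
\]
So every $\alpha$ is at least $c'h/2$ from optimal for one of $\bar r_h$ and $\bar r_{-h}$.

By Lemma~\ref{l:vc}, $\E_0\zeta_{\pm h}\le C/\sqrt n$ with $C$ independent of $h$. Take $h=K/\sqrt n$, with a constant $K$ so large that $\Pb_0\{\max(\zeta_h,\zeta_{-h})\le c'h/8\}\ge1/2$. Let $E_\pm$ be the event that the regret evaluated at $\theta^{\pm h}$ is at least $c'h/4$. By \eqref{sym}, $\Pb_0(E_\pm)\ge1/4$ for one of the signs. For that sign, the Cauchy--Schwarz inequality gives
\[
\tfrac1{16}\le\Pb_{\pm h}(E_\pm)\,\E_{\pm h}\Big(\frac{d\Pb_0}{d\Pb_{\pm h}}\Big)^2=e^{K^2}\,\Pb_{\pm h}(E_\pm).
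\]
This proves Part II.

For Part I, the values of $R_n(0,0)$ at $\theta^h$ and $\theta^{-h}$ differ by $2hu(0)+O(h^2)$, and $u(0)>0$. So $\widetilde R$ is always at distance at least $ch$ from one of them, and the same inequality applies. \qed

\section{Explanations and Proofs for Estimators in $\cS$}\label{s:S}

The bound in Lemma~\ref{l:weighted} deteriorates once $\eta$ moves further than $1/T$ from $\eta_0$, and it improves quickly once $\tau$ exceeds $1/T^2$. We show that a contender has $|\eta-\eta_0|$ of order at most $\sqrt\tau$, so that the two effects offset each other.

\begin{proof}[Proof of Theorem~\ref{t:S}]
We verify \eqref{key} for $\rho>1$. The set $\cH$ is nonrandom here, and we may assume that it is nonempty and that $\bar w>0$. Let $\eta_0$ minimize the convex, coercive function $R_n(\cdot,0)$.

Take $(\eta,\tau)\in\cH$. By \eqref{coercive}, $R_n(\eta_0,0)\le R_n(\eta,0)\le C\bar w$, and hence $D(\eta_0)\le C\bar w$. As $D$ is convex, $D(\eta')\le C\bar w$ for every $\eta'$ between $\eta_0$ and $\eta$. By Markov's inequality, the coordinates with $|\eta'-\theta_i|\le2C$ carry at least half of the total weight. Therefore
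\[
\partial_\eta^2R_n(\eta',0)=\frac1n\sum_i\frac{w_i}{\sqrt{f_i}}\,\phi\Big(\frac{\eta'-\theta_i}{\sqrt{f_i}}+z_i\Big)\ge c\bar w .
\]
The Lipschitz property of $g_i$ gives $|R_n(\eta,\tau)-R_n(\eta,0)|\le C\tau(\bar w+D(\eta))\le C\tau\bar w$. Since $R_n(\eta_0,0)\ge\inf_\Lambda R_n$,
\[
c\bar w(\eta-\eta_0)^2\le R_n(\eta,0)-R_n(\eta_0,0)\le\cE(\eta,\tau)+C\tau\bar w .
\]

Insert this into Lemma~\ref{l:weighted}, with $\Xi=\Xi(\eta_0)$, and use $T\sqrt\tau\,e^{-c\tau T^2}\le C$. On $\cH$ we get
\[
\mathrm{err}\le C\Xi+CT\,\Xi\sqrt{\cE/\bar w}+C\eps_n\le\cE/2+\Gamma,\qquad
\Gamma=C\big(\Xi+T^2\Xi^2/\bar w+\eps_n\big).
\]
Since $\E\Xi^2\le C\eps_n^2\bar w$ and $T^2\eps_n\le C$, we have $\E\Gamma\le C\eps_n$. Lemma~\ref{l:reduce} completes the proof.
\end{proof}

\section{Explanations and Proofs for Estimators in $\cS^G$}\label{s:G}

Lemma~\ref{l:weighted} holds for all $\eta$ simultaneously, so we may substitute $\eta=\bar X$ although it depends on the data.

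\begin{proof}[Proof of Theorem~\ref{t:G}]
Let $\rho>1$ and $\bar\theta=n^{-1}\sum_i\theta_i$. Note that $\E(\bar X-\bar\theta)^2\le C/n$ and $|D(\bar X)-D(\bar\theta)|\le\bar w|\bar X-\bar\theta|$.

Suppose first that $D(\bar\theta)\le(C_0+1)\bar w$. Then $\E\Xi(\bar\theta)^2\le C\eps_n^2$, and $D_T(\bar X)\le C$ whenever $\cH$ is nonempty. So \eqref{key} holds with
\[
\Gamma=\Xi(\bar\theta)\,(1+T|\bar X-\bar\theta|)+C\eps_n ,
\]
and $\E\Gamma\le C\eps_n$ by the Cauchy--Schwarz inequality.

Otherwise $\cH$ is empty unless $|\bar X-\bar\theta|>1$. We then take $\Gamma=S\,\mathbf 1\{|\bar X-\bar\theta|>1\}$, for which $\E\Gamma\le C/n$. In both cases Lemma~\ref{l:reduce} applies.
\end{proof}

\section{Discussion}

If $X_i$ is the average of one or more past observations that are distributed like $Y_i$, then $\rho\le1$. In this common situation the closed-form statistic $n^{-1}\sum_iw_ig_i(v_i,\hat q_i-X_i)$ is an unbiased risk estimate, and minimizing it attains the minimax rate. The condition of MBR calls for at least eleven past observations.

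The optimality proved here has a definite scope. The lower bound is a worst case over designs, and it uses a strongly asymmetric loss; a particular design may allow smaller regret. It concerns the choice of hyperparameters, and says nothing about predictors outside the three classes, such as averages of two members. Finally, the constants depend on $\rho$, and for unbounded ratios Corollary~\ref{c:noratio} gives consistency without a rate.

\appendix
\section{Remaining Proofs}

\begin{proof}[Proof of Proposition~\ref{p:unbiased}]
Sufficiency was shown in Section~\ref{s:construct}. Suppose that $w_i>0$ and $v_i<0$, and that an unbiased estimate exists. Fix the other means and integrate out the other observations. After an affine change we obtain a function $h$ with
\[
\E|h(m+Z)|<\infty,\qquad \E h(m+Z)=g_i(V,m)\qquad\text{for all real }m,
\]
where $V=1-d_i\in(0,1)$. The function $F(m)=e^{-m^2/2}\int h(x)\phi(x)e^{mx}dx$ is entire, and $|F''(\mathrm iy)|=O((1+y^2)e^{y^2/2})$ for real $y$. On the real line $F''$ is the $N(0,V)$ density. Hence $F''(\mathrm iy)=(2\pi V)^{-1/2}e^{y^2/(2V)}$, a contradiction. The last assertion holds because $v_i$ is smallest at $\tau=0$, where it equals $f_i-p_i$.
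\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:noratio}]
For $\rho\ge1$, compute the proposed selector as if the future variances were $f_i'=\max\{f_i,p_i/\rho\}$. This design satisfies A and B. Since $0\le f_i'-f_i\le\kappa/\rho$, the Lipschitz property of $g_i$ shows that the two loss functions differ by at most $\kappa(\kappa+1)\sqrt{\kappa/\rho}$, uniformly in $(\eta,\tau,\theta,X)$. By Theorems~\ref{t:oracle}, \ref{t:S} and~\ref{t:G}, the expected regret in the original problem is at most
\[
C(\rho,\kappa)\,\eps_n(\rho)+2\kappa(\kappa+1)\sqrt{\kappa/\rho}.
\]
Let $\rho=\rho_n$ tend to infinity slowly enough.
\end{proof}

\section{Auxiliary Lemma}

We use two known facts.
\begin{enumerate}
\item[(a)] The sections of a semialgebraic subset of $\R^k\times\R^l$ form a class of finite Vapnik--Chervonenkis (VC) dimension \citep[Chapter 5]{vdd}.
\item[(b)] Let $\mathcal F$ be a pointwise measurable VC-subgraph class with envelope $F$, and let $y_1,\dots,y_n$ be independent, not necessarily identically distributed. Then
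\[
\E\sup_{h\in\mathcal F}\Big|\sum_i\{h(y_i)-\E h(y_i)\}\Big|^2\le C\sum_i\E F(y_i)^2,
\]
where $C$ depends only on the VC index. This is symmetrization, the VC entropy bound and chaining \citep[Lemma 2.3.6, Theorem 2.6.7 and Corollary 2.2.5]{vw}.
\end{enumerate}

\begin{lem}\label{l:vc}
Assume A and B, and let $\xi_1,\dots,\xi_n$ be independent square integrable vectors in $\R^3$. For $x\in\R^3$ put
\[
F_i(x)=\psi_{\beta_i}\Big(\ab_i\eta+z_i\sqrt{f_i+\alpha_ip_i}+\alpha_ix_1+x_2+\sqrt{v_i^+}\,x_3\Big).
\]
Then
\[
\E\sup_{\eta,\tau}\Big|\frac1n\sum_iw_i\{F_i(\xi_i)-\E F_i(\xi_i)\}\Big|^2\le\frac C{n^2}\sum_i\E|\xi_i-\E\xi_i|^2 .
\]
\end{lem}

\begin{proof}
By continuity we may restrict $(\eta,\tau)$ to rational points with $\tau<\infty$. Let $y_i=(w_i,\beta_i,z_i,p_i,f_i,\xi_i,\E\xi_i)$, and treat $\beta_i$ and $z_i$ as separate coordinates. Then $w_i\{F_i(\xi_i)-F_i(\E\xi_i)\}$ is the value at $(y_i,\eta,\tau)$ of one fixed semialgebraic function. By (a), the class indexed by $(\eta,\tau)$ is VC-subgraph, with an absolute bound on its index. Since $\psi_\beta$ is $1$-Lipschitz and $v_i\le f_i+p_i\le C$, the class has envelope $C|\xi_i-\E\xi_i|$. Apply (b).
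\end{proof}

\end{document}
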